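\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\title{Two disjoint dijoins by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a connected spanning set of arcs in a digraph, meeting every directed cut at least twice. Then $S$ can be partitioned into two dijoins. Chudnovsky, Edwards, Kim, Scott and Seymour proved this when the digraph is planar and when $S$ is a subdivided caterpillar. Abdi, Dalirrooyfard and Neuwohner derived the general case from the total dual integrality of the intersection of two crossing-submodular systems. We prove the general case in about a page, from first principles, by a greedy parity argument.
\end{abstract}

\section{Introduction}

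Let $G=(V,E)$ be a finite digraph with $V\neq\emptyset$; loops and parallel arcs are allowed. An \emph{outset} is a set $X$ with $\emptyset\ne X\subsetneq V$ that no arc enters. The arcs leaving an outset form a \emph{directed cut}. A \emph{dijoin} is a set of arcs that meets every directed cut. Connectivity, components and paths always refer to underlying undirected graphs.

\begin{theorem}\label{main}
Let $S\subseteq E$. If $(V,S)$ is connected and every directed cut of $G$ contains at least two arcs of $S$, then $S$ can be partitioned into two dijoins of $G$.
\end{theorem}

Connectivity cannot simply be dropped. In Schrijver's counterexample~\cite{Sch80} to a conjecture of Edmonds and Giles~\cite{EG}, the set $S$ consists of three disjoint paths.

\paragraph{Previous proofs.}
Chudnovsky, Edwards, Kim, Scott and Seymour conjectured Theorem~\ref{main} in \cite[1.4]{CEKSS}. Their main theorem \cite[1.6]{CEKSS} is Theorem~\ref{main} under the extra hypothesis that $G$ is planar or that $(V,S)$ is a subdivision of a caterpillar. They prove the two cases by separate inductions of several pages each.

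Abdi, Dalirrooyfard and Neuwohner~\cite{ADN} proved Theorem~\ref{main} in full, building on work of Abdi, Cornu\'ejols and Zambelli~\cite{ACZ}. Theirs is the simplest previous proof I know. They find a suitable integer vector on $V$, route it as a flow in $S$, and split the arcs according to whether the flow is positive. The difficulty lies in finding the integer vector, and for this they quote two theorems of polyhedral combinatorics:
\begin{itemize}
\item the intersection of two crossing-submodular base systems is totally dual integral (see \cite[Theorem 49.8]{Sch03}), an extension of Edmonds' polymatroid intersection theorem;
\item a totally dual integral system with integer right-hand side defines an integral polyhedron~\cite{EG}.
\end{itemize}

\paragraph{What is new.}
We keep the routing and splitting steps of~\cite{ADN}, and replace the polyhedral theory by Lemmas~\ref{step} and~\ref{split}. Start with two copies of the net-degree vector of $S$. By parity, any odd entry of either copy can safely pass one unit to another odd entry of that copy. We make these moves alternately in the two copies. Like a trail in an Eulerian graph, the process can stop only where it began, and then the sum of the two copies is restored.

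The resulting proof, in Section~\ref{proof}, quotes no theorem. It uses no linear programming, matroids or augmenting paths, and it needs no reduction to trees or to an orientation problem. The statement of Lemma~\ref{split} follows from the known integrality theorems; the contribution is its proof. Two of its ingredients are familiar. Uncrossing tight sets is standard, for instance in Frank's work on orientations~\cite{Frank}, and a single move is a half-integral analogue of a step of pipage rounding~\cite{AS,CCPV}.

Section~\ref{more} is not needed for Theorem~\ref{main}. It shows that the same argument gives the orientation theorem of~\cite{ADN}. It also extends Theorem~\ref{main} to two components, a case left open in \cite{CEKSS} and \cite[Section 5]{ADN}. That extension appears to be new, and it relies on a recent theorem about matroids.

\section{The proof}\label{proof}

For $p\in\Z^V$ and $X\subseteq V$, write $p(X)=\sum_{v\in X}p(v)$. Let $\chi_v$ be the unit vector at $v$. Call $p\in\Z^V$ \emph{good} if
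\[
p(V)=0\qquad\text{and}\qquad p(X)\ge 2\ \text{ for every outset }X.
\]

\begin{lemma}\label{step}
If $p$ is good and $p(u)$ is odd, then there is a vertex $v\ne u$ with $p(v)$ odd such that $p-\chi_u+\chi_v$ is good.
\end{lemma}

\begin{proof}
Call an outset $X$ \emph{tight} if $p(X)=2$. Moving a unit from $u$ to $v$ lowers $p(X)$ only if $u\in X$ and $v\notin X$, and then only by one. So it suffices to find $v\neq u$, with $p(v)$ odd, that lies in every tight set containing $u$.

Among the tight sets containing $u$, let $X_1,\dots,X_k$ be the inclusion-minimal ones. Let $I$ be their intersection, with $I=V$ if $k=0$. For $i\ne j$ we have $X_i\cup X_j=V$. Otherwise $X_i\cap X_j$ and $X_i\cup X_j$ would be outsets whose $p$-values sum to $4$, so $X_i\cap X_j$ would be tight, contrary to minimality. Thus the sets $V\setminus X_i$ partition $V\setminus I$. Since $p(V)=0$, this gives
\begin{equation}\label{eq:I}
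p(I)=-\sum_{i=1}^k p(V\setminus X_i)=\sum_{i=1}^k p(X_i).
\end{equation}
So $p(I)$ is even. As $u\in I$ and $p(u)$ is odd, $I$ contains another vertex $v$ with $p(v)$ odd.
\end{proof}

\begin{lemma}\label{split}
If $w$ is good, then $2w=p+q$ for some good vectors $p,q$ whose entries are all even.
\end{lemma}

\begin{proof}
We maintain good vectors $p,q$ and vertices $s,t$, possibly equal, such that
\begin{equation}\label{eq:inv}
p+q=2w+\chi_t-\chi_s .
\end{equation}
Initially $p=q=w$ and $s=t$.

Suppose that $p$ or $q$ has an odd entry. We may assume that $p(t)$ or $q(t)$ is odd: if $s\ne t$ this follows from \eqref{eq:inv}, and if $s=t$ we are free to move both $s$ and $t$ to any one vertex. By symmetry, say $p(t)$ is odd. Apply Lemma~\ref{step} with $u=t$, replace $p$ by $p-\chi_t+\chi_v$, and then replace $t$ by $v$. This preserves goodness and \eqref{eq:inv}, and it reduces the number of odd entries by two.

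Repeat until all entries of $p$ and $q$ are even. Then \eqref{eq:inv} forces $s=t$, so $p+q=2w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $w(v)$ be the outdegree minus the indegree of $v$ in $(V,S)$. Then $w(V)=0$, and for an outset $X$, the value $w(X)$ is the number of arcs of $S$ leaving $X$. So $w$ is good. Take $p$ and $q$ from Lemma~\ref{split}.

There is a function $y:S\to\Z$ whose net outflow at each vertex $v$ is $p(v)/2$. To construct it, fix a vertex $r$ and start with $y=0$. For each $v$, choose a path in $S$ from $v$ to $r$, add $p(v)/2$ on its forward arcs, and subtract $p(v)/2$ on its backward arcs. The net outflow is then correct at every $v\ne r$, and also at $r$ because $p(V)=0$.

Let $X$ be an outset, and let $C$ be the set of arcs of $S$ leaving it. No arc enters $X$, so
\[
\sum_{e\in C}y(e)=\frac{p(X)}2\ge1,
\qquad
\sum_{e\in C}\bigl(1-y(e)\bigr)=w(X)-\frac{p(X)}2=\frac{q(X)}2\ge1 .
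\]
Since $y$ is integral, $C$ contains an arc with $y(e)\ge1$ and an arc with $y(e)\le0$. Hence $\{e\in S:y(e)\ge1\}$ and $\{e\in S:y(e)\le0\}$ are dijoins, and they partition $S$.
\end{proof}

\section{Two extensions}\label{more}

\subsection{Orientations for crossing families}

A family $\mathcal C$ of subsets of $V$ is \emph{crossing} if $X\cap Y$ and $X\cup Y$ belong to $\mathcal C$ whenever $X,Y\in\mathcal C$, $X\cap Y\ne\emptyset$ and $X\cup Y\ne V$. The outsets of a digraph form a crossing family, so the next theorem contains the orientation statements \cite[2.1 and 2.2]{CEKSS}.

\begin{theorem}[Abdi, Dalirrooyfard and Neuwohner \cite{ADN}]
Let $H$ be a connected graph on $V$. Let $\mathcal C$ be a crossing family such that, for each $X\in\mathcal C$, at least two edges of $H$ join $X$ to $V\setminus X$. Then $H$ has an orientation in which each $X\in\mathcal C$ has a leaving arc and an entering arc.
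\end{theorem}

\begin{proof}
Orient $H$ arbitrarily, obtaining an arc set $S$, and define $w$ as before. Let $\delta^+(X)$ and $\delta^-(X)$ be the sets of arcs of $S$ leaving and entering $X$. Now call $p\in\Z^V$ \emph{good} if $p(V)=0$ and
\[
p(X)+2|\delta^-(X)|\ge2\qquad\text{for all }X\in\mathcal C,
\]
and call $X\in\mathcal C$ \emph{tight} if equality holds. For $p=w$ the left side is $|\delta^+(X)|+|\delta^-(X)|$, so $w$ is good.

The proof of Lemma~\ref{step} used two properties of tight sets. First, they have even $p$-value, which is still true. Second, if $X,Y$ are tight, $X\cap Y\neq\emptyset$ and $X\cup Y\ne V$, then $X\cap Y$ is tight. This is also still true, because
\[
|\delta^-(X\cap Y)|+|\delta^-(X\cup Y)|\le|\delta^-(X)|+|\delta^-(Y)|,
\]
as one checks arc by arc. So Lemmas~\ref{step} and~\ref{split} hold with the new definition. Choose $p,q,y$ as before. For $X\in\mathcal C$,
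\begin{align*}
\sum_{e\in\delta^+(X)}y(e)+\sum_{e\in\delta^-(X)}\bigl(1-y(e)\bigr)&=\frac{p(X)}2+|\delta^-(X)|\ge1,\\
\sum_{e\in\delta^+(X)}\bigl(1-y(e)\bigr)+\sum_{e\in\delta^-(X)}y(e)&=\frac{q(X)}2+|\delta^-(X)|\ge1.
\end{align*}
Reverse the arcs with $y(e)\le0$. A positive summand on the left of the first line gives an arc that now leaves $X$, and one in the second line gives an arc that now enters $X$.
\end{proof}

\subsection{Two components}

Here, and only here, we use an outside result.

\begin{theorem}[Akrami, Liu, Raj and V\'egh {\cite[Theorem 1.1, with $k=2$]{ALRV}}]\label{equit}
Suppose that the ground set of a matroid can be partitioned into two bases, and let $Z$ be a subset of the ground set. Then there is a partition into two bases, each containing $\lfloor |Z|/2\rfloor$ or $\lceil |Z|/2\rceil$ elements of $Z$.
\end{theorem}

\begin{theorem}\label{two}
Let $S\subseteq E$ contain at least two arcs of every directed cut of $G$. If at most two components of $(V,S)$ have vertices of odd degree in $(V,S)$, then $S$ can be partitioned into two dijoins of $G$. In particular, this holds if $(V,S)$ has at most two components.
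\end{theorem}

\begin{proof}
We use the definitions of Section~\ref{proof}. Let $O$ be the set of vertices $v$ with $w(v)$ odd; these are the vertices of odd degree in $(V,S)$. For $A\subseteq O$, put
\[
p_A=w+\sum_{v\in A}\chi_v-\sum_{v\in O\setminus A}\chi_v ,
\]
a vector with even entries. Let $\mathcal B=\{A\subseteq O: p_A\text{ is good}\}$. The procedure in Lemma~\ref{split} changes each odd entry once, by $\pm1$, and never changes an even entry. It therefore ends with $p=p_A$ and $q=p_{O\setminus A}$ for some $A$. So $O$ can be partitioned into two members of $\mathcal B$.

We check that $\mathcal B$ satisfies the base exchange axiom. Let $A,B\in\mathcal B$ and $u\in A\setminus B$. Define $X_1,\dots,X_k$ and $I$ for $p_A$ and $u$ as in Lemma~\ref{step}. The sets $V\setminus X_i$ again partition $V\setminus I$, since that step did not use parity. So \eqref{eq:I} holds for both $p_A$ and $p_B$, giving $p_A(I)=2k\le p_B(I)$. As $p_A(u)>p_B(u)$, some $v\in I$ has $p_A(v)<p_B(v)$, that is, $v\in B\setminus A$. An outset containing $u$ but not $v$ is not tight for $p_A$, so its $p_A$-value is at least $4$. Hence $p_A-2\chi_u+2\chi_v$ is good, and $(A\setminus\{u\})\cup\{v\}\in\mathcal B$. Thus $\mathcal B$ is the set of bases of a matroid on $O$.

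The vertex set $K$ of any component of $(V,S)$ has $w(K)=0$, so $|K\cap O|$ is even. Let $K_1$ be such a set, chosen to meet $O$ if $O\neq\emptyset$. By Theorem~\ref{equit} there are complementary bases $A$ and $O\setminus A$, each containing exactly half of $K_1\cap O$. Put $p=p_A$ and $q=p_{O\setminus A}$. Then $p(K_1)=0$, and $p(K)=0$ for every component $K$ disjoint from $O$. At most one component remains, and $p$ sums to zero on it too, because $p(V)=0$.

We can therefore construct $y$ separately in each component. Since $p$ and $q$ are good and $p+q=2w$, the last paragraph of the proof of Theorem~\ref{main} applies unchanged.
\end{proof}

Schrijver's example~\cite{Sch80} shows that Theorem~\ref{two} fails for three components.

\end{document}
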